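# Sharp convergence radii for the Bloch spectrum of high-contrast elastic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipton and Perera expanded the Bloch eigenvalues of an elastic crystal with soft inclusions in powers of the inverse contrast. For a limit eigenvalue δ with spectral gap γ, at quasi-momentum α ≠ 0, their convergence radius is of order |α|²γ/δ². We improve it to |α|²min(1,γ)/δ, for Lipschitz inclusions and anisotropic materials, and prove that this order is optimal. In particular, the eigenvalue series really do degenerate as α → 0. We also give an operator expansion whose relative error is uniform in the quasi-momentum and the band index, and we obtain the optimal convergence rate for the band edges.

## 1. Setting and results

Let $d\ge2$ and $Y=(0,1)^d$. Let $D$ be a Lipschitz domain with $\overline D\subset Y$ such that $\Omega=Y\setminus\overline D$ is connected. Functions take values in $\mathbb C^d$, and $\varepsilon(u)$ is the symmetric gradient. Put
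$$a_D(u,v)=\int_D\mathbf C^1\varepsilon(u):\overline{\varepsilon(v)},\qquad a_\Omega(u,v)=\int_\Omega\mathbf C^2\varepsilon(u):\overline{\varepsilon(v)},\qquad (u,v)=\int_Y\rho\,u\cdot\bar v .$$
We write $a(u)=a(u,u)$ and $\|u\|^2=(u,u)$. The tensors are real, measurable, bounded and uniformly positive on symmetric matrices, with the usual symmetries. The density $\rho$ lies between two positive constants. Both $\mathbf C^1$ and $\rho|_D$ are constant. The setting of [LP] is $d=3$, $\partial D$ smooth, $\mathbf C^2=\mathbf C^1$ isotropic, and $\rho$ piecewise constant.

**Constants $c,C>0$ depend only on $d$, $D$, the two tensors and $\rho$.** They do not depend on the contrast, the quasi-momentum, the eigenvalue or its multiplicity.

For $\alpha\in(-\pi,\pi]^d$, let $H^1_\alpha\subset H^1(Y)$ be the space of $\alpha$-quasi-periodic functions. The Bloch eigenvalues $\xi_1(k,\alpha)\le\xi_2(k,\alpha)\le\cdots$ at contrast $k$ are the eigenvalues of $a_D+ka_\Omega$ on $H^1_\alpha$ relative to $(\cdot,\cdot)$.

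The limit problem as $k\to\infty$ is the form $a_D$ on
$$V_\alpha=H^1_0(D)\quad(\alpha\ne0),\qquad V_0=\mathbb C^d+H^1_0(D),$$
where functions in $H^1_0(D)$ are extended by zero. For $\alpha\neq0$ its eigenvalues are the Dirichlet eigenvalues $\delta_1\le\delta_2\le\cdots$. For $\alpha=0$ we denote them by $0=\omega_1=\dots=\omega_d<\omega_{d+1}\le\cdots$. Let $\Sigma_\alpha$ be the set of positive limit eigenvalues. For $\delta\in\Sigma_\alpha$, let $\gamma$ be its distance to the rest of $\Sigma_\alpha\cup\{0\}$. Set $[\alpha]=|\alpha|$ for $\alpha\ne0$, and $[0]=1$.

Let $A(z)$, $z=1/k$, be the inverse of the Bloch operator. When $\alpha=0$ it is taken on the orthogonal complement of the constants. We show in §2 that $A(z)$ is holomorphic off $(-\infty,-1/\kappa]$, with $\kappa$ independent of $\alpha$. For complex $z$, a *Bloch eigenvalue* means the reciprocal of a nonzero eigenvalue of $A(z)$, counted with algebraic multiplicity.

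### Previously known results

The main theorem of Lipton and Perera [LP, Theorems 7.1, 7.2 and 7.4] states that the eigenvalue group of $A(z)$ issuing from $1/\delta$ stays inside a contour $\Gamma$, and has a convergent expansion, for
$$|z|<r^*=\frac{\mu|\alpha|^2d_\Gamma|z^*|}{\|\rho\|_\infty/(\frac12-\tau^-)+\mu|\alpha|^2d_\Gamma}.$$
Here $\mu$ is the shear modulus, $\tau^-$ is the bottom of the structural spectrum, $z^*=(\tau^-+\frac12)/(\tau^--\frac12)$, and $d_\Gamma=\operatorname{dist}(\Gamma,\operatorname{spec}A(0))$. At $\alpha=0$, $|\alpha|$ is replaced by $2\pi$. Since $d_\Gamma\le C\gamma/\delta^2$,
$$r^*\le C[\alpha]^2\gamma/\delta^2. \tag{1}$$
The scalar version of this radius is due to Lipton and Viator [LV1], and it is still the one used in the recent paper [JLV]. I know of no better lower bound for the radius, and of no upper bound.

For estimates uniform in $\alpha$, Cooper, Kamotski and Smyshlyaev [CKS] obtain resolvent errors $O(k^{-1/2})$ relative to the two-scale limit. In elasticity, Cherednichenko, Kiselev, Velčić and Žubrinić [CKVZ] obtain $O(k^{-1})$ relative to a $k$-dependent operator, with spectral error $C(1+\Lambda)^2/k$ on $[0,\Lambda]$. The limits of the elastic bands are given without a rate in [LP, §10]. Scalar band-edge estimates whose constants depend on spectral gaps appear in [LV2, JLV].

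### New results

**Theorem 1 (larger radius).** There is $c_0>0$, depending only on the data, with the following property. Let $\delta\in\Sigma_\alpha$ have multiplicity $m$, let $0<g\le\min(1,\gamma/2)$, and set
$$r=c_0\,[\alpha]^2\,g/\delta .$$
Then for $|z|<r$:

(a) No Bloch eigenvalue lies on the circle $|\lambda-\delta|=g$. Exactly $m$ lie inside, and they satisfy $|\lambda_i(z)-\delta|\le g|z|/r$.

(b) Their total Riesz projection $P(z)$ is holomorphic, as is every symmetric polynomial in the numbers $\beta_i(z)=1/\lambda_i(z)$.

(c) The mean $\hat\beta(z)=\frac1m\sum_i\beta_i(z)=\sum_n\hat\beta_nz^n$ satisfies
$$\Big|\hat\beta(z)-\sum_{n=0}^N\hat\beta_nz^n\Big|\le\frac{2g}{\delta^2}\,\frac{(|z|/r)^{N+1}}{1-|z|/r}.$$

With the largest admissible $g$, the gain over (1) is
$$r/r^*\ge c\,\delta/\max(1,\gamma)\ge c\sqrt\delta. \tag{2}$$
For example, at fixed $\alpha$ and gaps of order one, the required contrast drops from order $\delta^2$ to order $\delta$.

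To state the converse, let $R(\delta,\alpha)$ be the smallest radius of convergence at $z=0$ of the coefficients of
$$p(\beta,z)=\prod_{i=1}^m(\beta-\beta_i(z)).$$
For a simple eigenvalue, $R$ is exactly the radius of convergence of the Lipton–Perera series. For orthonormal Dirichlet eigenfunctions $\phi_j$, put
$$q_j=\int_D\rho\,\phi_j,\qquad \sigma(\delta)=\delta\sum_{\delta_j=\delta}|q_j|^2 .$$

**Theorem 2 (optimality).** Let $\alpha\ne0$. In (a) and (b), assume $\sigma(\delta)>0$.

(a) Let $g$ be as in Theorem 1 and let $r'\le1/\kappa$. If no Bloch eigenvalue lies on $|\lambda-\delta|=g$ for $|z|<r'$, then $r'\le C|\alpha|^2g/(\delta\,\sigma(\delta))$.

(b) There is $\alpha_0(\delta)>0$ such that
$$R(\delta,\alpha)\le\frac{C|\alpha|^2}{\delta\,\sigma(\delta)}\qquad\text{for }0<|\alpha|<\alpha_0(\delta).$$

(c) For every inclusion, $\sigma(\delta)>0$ for infinitely many $\delta$. For an isotropic ball, $\sigma(\delta)\ge c$ along a sequence $\delta\to\infty$. For a cube of a suitable material, there is a sequence $\delta\to\infty$ along which $g=1$ is admissible and
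$$c|\alpha|^2/\delta\le R(\delta,\alpha)\le C|\alpha|^2/\delta\qquad(0<|\alpha|<\alpha_0(\delta)).$$

By (a) and (c), the radius in Theorem 1 is optimal up to a constant, simultaneously in $\alpha$, $g$ and $\delta$. This holds already for the spherical inclusions of [LP]. By (b), the factor $|\alpha|^2$ is necessary even for convergence alone.

Two limits on these claims should be noted. The factor $g$ is shown to be necessary for separation, but not for convergence alone. For $m>1$, part (b) concerns the whole group rather than just its mean.

The degeneration disappears if one truncates the operator instead of the eigenvalue. The operators $A_0,E,K$ below are defined in §2 and do not depend on $k$.

**Theorem 3 (uniform expansion).** For any $k>0$, put $w=\kappa/(2k+\kappa)<1$ and
$$A^{(N)}=A_0+\frac2\kappa\sum_{n=1}^Nw^nE\,(1-2K/\kappa)^{n-1}E^*.$$
Let $b_j$ and $b_j^{(N)}$ be the $j$-th largest eigenvalues of $A(1/k)$ and $A^{(N)}$. Then, for all $\alpha$, $j$ and $N\ge1$,
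$$\big|b_j^{(N)}/b_j-1\big|\le w^N,\qquad \big\|(1+A(1/k))^{-1}-(1+A^{(N)})^{-1}\big\|\le w^N.$$

The resolvent of the Bloch operator at $-1$ is $1-(1+A)^{-1}$. So this gives norm-resolvent approximations of every order $k^{-N}$, uniformly in $\alpha$.

**Theorem 4 (band edges).** For every $j$ with $\delta_j\le ck$,
$$0\le\omega_j-\min_\alpha\xi_j(k,\alpha)\le C\,\frac{\omega_j}{k},\qquad 0\le\delta_j-\max_\alpha\xi_j(k,\alpha)\le C\,\frac{\delta_j}k .$$
No gap or simplicity assumption is needed. The rate $1/k$ is optimal for every inclusion.

Thus the band edges below $\Lambda\le ck$ are within $C\Lambda/k$ of their $k$-independent limits.

The main new input is Lemma 6. It adapts to elasticity, and to the periodic limit problem, the spectral-window bounds for Dirichlet eigenfunctions of Barnett–Hassell [BH] and Xu [X]. Theorem 2(b) combines the classical Herglotz property of eigenvalues under positive perturbations with Rogosinski's device for typically real functions [R].

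## 2. The solution operator

Call $h\in H^1(D)$ *harmonic* if $a_D(h,v)=0$ for all $v\in H^1_0(D)$. Let $\mathcal H=\mathcal H_\alpha$ consist of those $h\in H^1_\alpha$ that are harmonic in $D$. When $\alpha=0$, we also require $\int_\Omega\rho h=0$. Equip $\mathcal H$ with the inner product $\langle h,h'\rangle=a_\Omega(h,h')$.

**Lemma 5.** For $u\in H^1_\alpha$ we have $\|\nabla u\|^2_{L^2(\Omega)}\le Ca_\Omega(u)$. There is $\kappa>0$, independent of $\alpha$, such that for $h\in\mathcal H$,
$$a_D(h)\le\kappa\|h\|_{\mathcal H}^2,\qquad\|\nabla h\|_{L^2(Y)}\le C\|h\|_{\mathcal H},\qquad\|h\|_{H^1(Y)}\le C[\alpha]^{-1}\|h\|_{\mathcal H}. \tag{3}$$

*Proof.* Korn's inequality on $\Omega$ gives a rigid motion $\ell$ with $\|u-\ell\|_{H^1(\Omega)}^2\le Ca_\Omega(u)$. Extend $(u-\ell)|_\Omega$ boundedly to $H^1(Y)$ and add $\ell$. The result $v$ equals $u$ on $\Omega$ and satisfies $a_D(v)\le\kappa a_\Omega(u)$.

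Let $h$ be the harmonic extension of $u|_\Omega$ into $D$. It minimizes $a_D$ among extensions, so $a_D(h)\le\kappa a_\Omega(u)$. Expansion in the functions $e^{i(2\pi n+\alpha)\cdot x}$ gives, in $L^2(Y)$,
$$|\alpha|^2\|h\|_{L^2}^2\le\|\nabla h\|_{L^2}^2\le2\|\varepsilon(h)\|_{L^2}^2\le Ca_\Omega(u).$$
For $\alpha=0$, the last bound in (3) follows from Poincaré's inequality and the condition $\int_\Omega\rho h=0$. ∎

Define $K$ on $\mathcal H$ by $\langle Kh,h'\rangle=a_D(h,h')$, so that $0\le K\le\kappa$. Let $E$ be the embedding of $\mathcal H$ into $L^2(Y,\rho)$, followed, when $\alpha=0$, by orthogonal projection off the constants. Let $(\mu_j,\phi_j)$ be the real orthonormal eigenpairs of $a_D$ on $V_\alpha$ with $\mu_j>0$, in increasing order. Put $A_0=\sum_j\mu_j^{-1}(\cdot,\phi_j)\phi_j$.

The decomposition $H^1_\alpha=V_\alpha\oplus\mathcal H$ is orthogonal for both $a_D$ and $a_\Omega$, and $a_\Omega$ vanishes on $V_\alpha$. Solving separately on the two summands gives
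$$A(z)=A_0+zE(1+zK)^{-1}E^*. \tag{4}$$
This is the representation of [LV1, LP], written without layer potentials. It defines a holomorphic family of compact operators off $(-\infty,-1/\kappa]$.

Write $h_j=\int_D\rho\,h\cdot\phi_j$. For $h\in\mathcal H$, the function $h1_\Omega$ is orthogonal to $V_\alpha$, while $h1_D$ lies in the $L^2$ closure of $V_\alpha$. Hence
$$Eh=h1_\Omega+\sum_jh_j\phi_j,\qquad A_0(h1_\Omega)=0. \tag{5}$$
For $\lambda\notin\Sigma_\alpha$, define
$$F(\lambda)=E^*(1-\lambda A_0)^{-1}E,\qquad T(\lambda)=K-\lambda F(\lambda).$$
By (5),
$$\langle F(\lambda)h,h'\rangle=(h1_\Omega,h')+\sum_j\frac{\mu_jh_j\overline{h'_j}}{\mu_j-\lambda}. \tag{6}$$
By (4), the maps $u\mapsto(1+zK)^{-1}E^*u$ and $h\mapsto\lambda z(1-\lambda A_0)^{-1}Eh$ are mutually inverse between the two kernels below. Therefore
$$\dim\ker(1-\lambda A(z))=\dim\ker(1+zT(\lambda)). \tag{7}$$

## 3. A spectral-window estimate

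**Lemma 6.** For every harmonic $h\in H^1(D)$ and every integer $n\ge0$,
$$\sum_{n\le\sqrt{\mu_j}<n+1}\mu_j|h_j|^2\le C\|h\|^2_{H^1(D)}.$$

*Proof.* Let $\mathcal L=-\operatorname{div}\mathbf C^1\nabla$. By [V, Theorem 1.12], there are smooth domains $D_s\Subset D$ exhausting $D$ and a smooth vector field $X$ with $X\cdot\nu\ge c$ on every $\partial D_s$, where $\nu$ is the outer normal. Write $\partial_X=X\cdot\nabla$.

*Step 1: a Rellich inequality.* We claim that if $u\in H^1_0(D)$ and $f=\mathcal Lu\in L^2(D)$, then
$$\Big|\int_Df\cdot\bar h\Big|^2\le C\|h\|_{H^1(D)}^2\Big(\|\nabla u\|_{L^2}^2+\Big|\operatorname{Re}\int_Df\cdot\partial_X\bar u\Big|\Big). \tag{8}$$

Let $u_s$ be the $a_D$-orthogonal projection of $u$ onto $H^1_0(D_s)$. Then $u_s\to u$ in $H^1_0(D)$. Also $\mathcal Lu_s=f$ in $D_s$, so $u_s\in H^2(D_s)$.

Put $W=\mathbf C^1\nabla u_s:\nabla\bar u_s$ and $t=(\mathbf C^1\nabla u_s)\nu$. On $\partial D_s$ we have $\nabla u_s=\partial_\nu u_s\otimes\nu$, so $t\cdot\partial_X\bar u_s=(X\cdot\nu)W$. Integration by parts gives
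$$\begin{aligned}2\operatorname{Re}\int_{D_s}f\cdot\partial_X\bar u_s&=\int_{D_s}\partial_XW-2\int_{\partial D_s}(X\cdot\nu)W+O(\|\nabla u_s\|_{L^2}^2)\\&=-\int_{\partial D_s}(X\cdot\nu)W+O(\|\nabla u_s\|_{L^2}^2).\end{aligned}$$
Since $|t|^2\le CW$, this bounds $\|t\|^2_{L^2(\partial D_s)}$ by a constant times the last factor of (8), with $u_s$ in place of $u$.

Since $a_D(u_s,h)=0$, Green's formula gives $\int_{D_s}f\cdot\bar h=-\int_{\partial D_s}t\cdot\bar h$. Moreover,
$$c\int_{\partial D_s}|h|^2\le\int_{D_s}\operatorname{div}(|h|^2X)\le C\|h\|^2_{H^1(D)}.$$
Apply Cauchy–Schwarz and pass to the limit in $s$. This proves (8).

*Step 2.* Let $S$ be the sum in the lemma, and put $v=\sum h_j\phi_j$, summing over the same window. Write $v=b+u$, where $u\in H^1_0(D)$ and $b$ is the constant value of $v$ on $\Omega$. Then $f=\mathcal Lu=\rho\sum\mu_jh_j\phi_j$ in $D$. Consequently
$$\int_Df\cdot\bar h=S,\qquad\|\nabla u\|_{L^2}^2\le Ca_D(v)=CS,\qquad n^2\|v\|^2\le S.$$
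In the window, $0\le\mu_j-n^2\le2\sqrt{\mu_j}$. Hence $\|f-n^2\rho v\|^2_{L^2(D)}\le CS$.

The function $|v|^2-|b|^2$ has zero trace on $\partial D$, and $|b|\le C\|v\|$. Thus
$$\Big|2\operatorname{Re}\int_Dv\cdot\partial_X\bar u\Big|=\Big|\int_D(\operatorname{div}X)(|v|^2-|b|^2)\Big|\le C\|v\|^2.$$
As $\rho$ is constant on $D$, these bounds give $|\operatorname{Re}\int_Df\cdot\partial_X\bar u|\le CS$. Now (8) reads $S^2\le C\|h\|^2_{H^1(D)}S$. ∎

Given $x>0$, call an index $j$ *near* $x$ if $|\sqrt{\mu_j}-\sqrt x|\le1$, and *far* otherwise. Then
$$\sum_{\rm near}\mu_j|h_j|^2\le C\|h\|^2_{H^1(D)},\qquad\sum_{\rm far}\frac{\mu_j|h_j|^2}{|\mu_j-x|}\le\frac{C\|h\|^2_{H^1(D)}}{\max(1,x)^{1/4}}. \tag{9}$$
The first sum involves at most three windows. For the second, put $t_j=|\sqrt{\mu_j}-\sqrt x|>1$ and note that
$$|\mu_j-x|\ge t_j\max(t_j,\sqrt x)\ge t_j^{3/2}\max(1,x)^{1/4}.$$
Each range $l\le t_j<l+1$ meets at most four windows, and $\sum l^{-3/2}<\infty$. This proves (9).

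Combine (3), (6) and (9), with $x=\operatorname{Re}\lambda>0$, and apply Cauchy–Schwarz. The result is
$$\|F(\lambda)\|\le\frac C{[\alpha]^2}\Big(1+\frac1{\operatorname{dist}(\lambda,\Sigma_\alpha)}\Big). \tag{10}$$

## 4. Proof of Theorem 1

On the circle $|\lambda-\delta|=g$ we have $\operatorname{Re}\lambda\ge\delta/2$, $|\lambda|\le2\delta$ and $\operatorname{dist}(\lambda,\Sigma_\alpha)=g\le1$. Also $\delta/([\alpha]^2g)\ge2/(d\pi^2)$. By (10), for $c_0$ small enough,
$$\|T(\lambda)\|\le\kappa+\frac{C\delta}{[\alpha]^2g}\le\frac1r .$$
In particular $r\le1/\kappa$. For $|z|<r$, the operator $1+zT(\lambda)$ is invertible, so by (7) the circle contains no Bloch eigenvalue.

Its image $\Gamma$ under $\lambda\mapsto1/\lambda$ encloses $1/\delta$ and no other point of $\operatorname{spec}A_0$. The projection
$$P(z)=\frac1{2\pi i}\oint_\Gamma(\zeta-A(z))^{-1}d\zeta$$
is holomorphic for $|z|<r$, so it has constant rank $m$. The power sums $\sum_i\beta_i(z)^l=\operatorname{tr}A(z)^lP(z)$ are holomorphic. Repeating the argument with any radius in $(g|z|/r,\,g]$ gives the bound on $|\lambda_i(z)-\delta|$. This proves (a) and (b).

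Finally, $|\hat\beta(z)-1/\delta|\le2g/\delta^2$. Cauchy's inequalities give $|\hat\beta_n|\le2g\delta^{-2}r^{-n}$ for $n\ge1$, and (c) follows. ∎

**Proof of (2).** The first inequality follows from (1). For the second we need $\gamma\le C\sqrt\delta$. Given $\lambda\ge1$, multiply a plane-wave solution of $\mathcal Lu=\lambda\rho|_Du$ by a fixed nonzero cutoff in $C_c^\infty(D)$. The product lies in the domain of either limit operator and satisfies $\|(\rho^{-1}\mathcal L-\lambda)u\|\le C\sqrt\lambda\|u\|$. Thus every $\lambda\ge1$ is within $C\sqrt\lambda$ of the limit spectrum, which gives the claim. ∎

**Remark.** In the setting of [LP], for $\alpha\ne0$, one has $\|K\|=1/|z^*|$ and $\|E\|^2\le(1+\|K\|)\|\rho\|_\infty/(\mu|\alpha|^2)$. The crude bound $\|T\|\le\|K\|+\|E\|^2/d_\Gamma$ then reproduces exactly $r^*$. So the criterion $|z|\max\|T\|<1$ is never weaker than theirs on the same contour. The gain comes from (10).

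## 5. Proof of Theorem 2

Here $\alpha\ne0$. Thus $\mu_j=\delta_j$, and $A_0$ and $\Sigma=\Sigma_\alpha$ do not depend on $\alpha$.

### First-order terms and part (a)

Self-adjoint analytic perturbation theory [K, Chapters II and VII] gives
$$\beta_i(z)=1/\delta+\eta_iz+O(z^2),$$
where the $\eta_i\ge0$ are the eigenvalues of $P(0)EE^*P(0)$ on the range of $P(0)$.

Fix a smooth real function $\chi$ that vanishes on $D$ and equals $1$ near $\partial Y$. For a unit vector $b$, the function $h=b\,e^{i\chi(x)\alpha\cdot x}$ belongs to $\mathcal H$. It satisfies $\|h\|_{\mathcal H}\le C|\alpha|$ and $h_j=b\cdot q_j$. Choosing the best coordinate vector $b$ gives
$$\max_i\eta_i=\|P(0)E\|^2\ge\frac{c\,\sigma(\delta)}{\delta|\alpha|^2}. \tag{11}$$

Under the hypothesis of (a), the function $\sum_i(\lambda_i(z)-\delta)^l$ is holomorphic for $|z|<r'$ and bounded by $mg^l$. Its coefficient of $z^l$ is $(-\delta^2)^l\sum_i\eta_i^l$. Apply Cauchy's inequality, take $l$-th roots and let $l\to\infty$. This gives $\delta^2\max_i\eta_i\le g/r'$, and (11) proves (a).

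### The effective mass matrix

Put $\rho_\Omega=\int_\Omega\rho$. For $\lambda\notin\Sigma$ and a constant vector $b$,
$$((1-\lambda A_0)^{-1}b,b)=M(\lambda)b\cdot\bar b,\qquad M(\lambda)=\rho_\Omega I+\sum_j\frac{\delta_j\,q_jq_j^{\mathsf T}}{\delta_j-\lambda}.$$
This is the effective mass matrix of [LP, §6].

**Lemma 7.** There is $L_0$, depending only on the data, such that every interval $(x,x+L_0)$ with $x\ge0$ contains a point $\lambda\notin\Sigma$ at which $M(\lambda)$ is positive definite.

*Proof.* Constant vectors are harmonic, so (9) holds with $q_j$ in place of $h_j$ and $1$ in place of $\|h\|_{H^1(D)}$. Split the sum defining $M$ into indices near and far from $x$.

Each entry of the near part is a difference of two finite sums $\sum s_j/(\delta_j-\lambda)$ with $s_j\ge0$ and $\sum s_j\le C$. Boole's identity [Lo] states that such a sum has modulus greater than $t>0$ on a set of real $\lambda$ of measure $2\sum s_j/t$. Therefore the near part has norm at most $\rho_\Omega/4$ outside a set of measure $C_1$, where $C_1$ does not depend on $x$.

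Put $L=C_1+1$. Far indices satisfy $|\delta_j-x|\ge\sqrt x$. If $\sqrt x\ge2L$ and $\lambda\in(x,x+L)$, they therefore satisfy $|\delta_j-\lambda|\ge|\delta_j-x|/2$. By (9), the far part then has norm at most $Cx^{-1/4}$. This is at most $\rho_\Omega/4$ for $x$ larger than some $x_0\ge4L^2$. Take $L_0=L+x_0$. ∎

### Part (b)

Choose $\lambda_+\in(\delta,\delta+L_0)$ by Lemma 7, and choose any $\lambda_*\in(\delta,\delta+1/m)\setminus\Sigma$. Below, $C_\delta$ may depend on these choices but not on $\alpha$.

For $h\in\mathcal H$, write $h=b+\tilde h$ with $b=\int_Yh$. By (3) and Poincaré's inequality, $\|\tilde h\|\le C\|h\|_{\mathcal H}$. Since $M(\lambda_+)$ is positive definite,
$$\langle F(\lambda_+)h,h\rangle\ge M(\lambda_+)b\cdot\bar b-C_\delta\big(|b|\,\|\tilde h\|+\|\tilde h\|^2\big)\ge-C_\delta\|h\|^2_{\mathcal H}.$$
When $b=0$ we also have $\|Eh\|\le C\|h\|_{\mathcal H}$. After enlarging $C_\delta$, it follows that
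$$T(\lambda_+)\le C_\delta,\qquad \langle T(\lambda_*)h,h\rangle\le C_\delta\|h\|_{\mathcal H}^2\quad\text{if }\int_Yh=0. \tag{12}$$

Put $s_0=\min(1/\kappa,1/C_\delta)$, and fix any $0<s<\min(R(\delta,\alpha),s_0)$. The coefficients of $p(\cdot,z)$ are holomorphic on a disc slightly larger than $|z|\le s$. We continue to denote its roots by $\beta_i(z)$. Let $Z$ be the discrete set on which $p(0,z)=0$.

*Step 1: for $z\notin Z$, each root is an eigenvalue of $A(z)$, with algebraic multiplicity at least its multiplicity as a root.*

By (4), $A(z)$ is holomorphic as a map into $H^1(Y)$. The embedding $H^1(Y)\to L^2(Y)$ lies in the Schatten class $S_{d+1}$. Hence the regularized determinant
$$\Delta(\lambda,z)={\det}_{d+1}(1-\lambda A(z))$$
is jointly holomorphic and entire in $\lambda$. Its zeros are the Bloch eigenvalues with their algebraic multiplicities [S, Chapter 9].

Off $Z$, the monic polynomial
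$$\tilde p(\lambda,z)=\lambda^mp(1/\lambda,z)/p(0,z)=\prod_i(\lambda-1/\beta_i(z))$$
has holomorphic coefficients. It divides $\Delta(\cdot,z)$ exactly when
$$\oint\lambda^l\,\frac{\Delta(\lambda,z)}{\tilde p(\lambda,z)}\,d\lambda=0\qquad(0\le l<m),$$
where the contour encloses all its roots. These integrals are holomorphic off $Z$ and vanish near $z=0$. The complement of $Z$ in the disc is connected, so they vanish identically.

*Step 2: a lower bound on the displacement of the roots.*

If $A(z)u=\beta u$ with $\|u\|=1$, then (4) gives
$$\operatorname{Im}\beta=(\operatorname{Im}z)\,\|(1+zK)^{-1}E^*u\|^2_{\mathcal H}.$$
By Step 1 and continuity, the roots are real for real $z$, and $\operatorname{Im}\beta_i(z)\operatorname{Im}z\ge0$ throughout the disc. Put
$$\psi(z)=\sum_i(\beta_i(z)-1/\delta),\qquad\varphi(z)=(1-z^2/s^2)\,\psi(z)/z.$$
Both functions are holomorphic on $|z|\le s$. At $z=se^{i\theta}$,
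$$\operatorname{Re}\varphi=(2/s)\sin\theta\,\operatorname{Im}\psi\ge0.$$
Harnack's inequality gives $\varphi(-s/2)\ge\varphi(0)/3$. Since $\varphi(0)=\sum_i\eta_i$, (11) yields
$$-\psi(-s/2)\ge\frac{2s}9\sum_i\eta_i\ge\frac{c\,s\,\sigma(\delta)}{\delta|\alpha|^2}. \tag{13}$$

*Step 3: an upper bound on the displacement.*

Order the real roots on $[-s,0]$. They are then continuous, and all equal $1/\delta$ at $z=0$.

By (12), $1+zT(\lambda_+)$ is positive definite on this interval. Suppose that, as $z$ decreases from $0$, some root reaches $1/\lambda_+$. At the first such point all roots are positive, so Step 1 applies and contradicts (7). Thus all roots exceed $1/\lambda_+$ on $[-s,0]$. In particular, this interval misses $Z$.

Next, at most $d$ roots can be $\le1/\lambda_*$ at $z=-s/2$. Otherwise $d+1$ of the ordered roots would take the value $1/\lambda_*$, at points $z_i\in[-s/2,0)$. The operators $A(z_i)$ are self-adjoint. By Step 1 and (7), the self-adjoint operator $T(\lambda_*)$ would then have $d+1$ orthogonal eigenvectors, with eigenvalues $-1/z_i>C_\delta$. Their span would contain a nonzero $h$ with $\int_Yh=0$, contradicting (12).

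Consequently
$$-\psi(-s/2)\le d\Big(\frac1\delta-\frac1{\lambda_+}\Big)+m\Big(\frac1\delta-\frac1{\lambda_*}\Big)\le\frac{dL_0+1}{\delta^2}.$$
Comparing this with (13), and letting $s$ increase, we obtain
$$\min(R(\delta,\alpha),s_0)\le\frac{C|\alpha|^2}{\delta\,\sigma(\delta)}.$$
Since $s_0$ does not depend on $\alpha$, the right side is smaller than $s_0$ for small $|\alpha|$. This proves (b).

### Part (c)

If only finitely many $q_j$ were nonzero, every constant vector on $D$ would be a finite combination of Dirichlet eigenfunctions. It would then lie in $H^1_0(D)$, which is false.

**The isotropic ball.** Center the ball at $0$, and write $\hat x=x/|x|$. Each Dirichlet eigenprojection $\Pi_\delta$ commutes with the action of $O(d)$. On constant vectors it therefore has the form $\Pi_\delta b=U(x)b$, where $U(Qx)=QU(x)Q^{-1}$ for $Q\in O(d)$. This forces $U$ to be a combination of $I$ and $\hat x\hat x^{\mathsf T}$ with radial coefficients. For a fixed real unit vector $b$, it follows that $\Pi_\delta b$ has the form
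$$u_1(|x|)\,b+u_2(|x|)\big((b\cdot\hat x)\hat x-b/d\big). \tag{14}$$
The two angular factors are orthogonal on the sphere.

Let $\nu_1<\nu_2<\cdots$ be the distinct eigenvalues with $\Pi_{\nu_n}b\ne0$. The first $n$ of these functions span an $n$-dimensional space of fields of the form (14). On that space, Korn's inequality gives $\int|\partial_{|x|}u|^2\le C\nu_n\int|u|^2$. Both integrals split into a $u_1$ part and a $u_2$ part. By min–max, $C\nu_n$ is at least the $n$-th eigenvalue of two copies of the radial scalar Dirichlet Laplacian. Bessel zeros grow linearly, so $\nu_n\ge cn^2$.

Put $y_n=\nu_n\|\Pi_{\nu_n}b\|^2\le\sigma(\nu_n)$. For $t\ge1$, minimizing in the eigenbasis gives the equality in
$$\sum_n\frac{t\,y_n}{\nu_n+t}=\min_{u\in H^1_0(D)}\big\{a_D(u)+t\|(b-u)1_D\|^2\big\}\ge c\sqrt t .$$
The inequality follows from Korn's inequality and the trace estimate for $v=b-u$:
$$|\partial D|=\int_{\partial D}|v|^2\le Ct^{-1/2}\int_D\big(|\nabla v|^2+t|v|^2\big).$$
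If $y_n\to0$, then $\nu_n\ge cn^2$ would make the sum $o(\sqrt t)$. Hence $\limsup_n\sigma(\nu_n)>0$.

**The cube.** Let $D$ be a translate of $(0,l)^d$ with $l<1$, and let $\rho=1$ on $D$. On real symmetric matrices, define
$$\mathbf C^1e:e=(d+1)\sum_ie_{ii}^2-(\operatorname{tr}e)^2+2\sum_{i\ne j}e_{ij}^2\ \ge|e|^2 .$$
The mixed derivatives in $\mathcal L$ cancel, leaving
$$(\mathcal Lu)_i=-d\,\partial_i^2u_i-\sum_{j\ne i}\partial_j^2u_i .$$
All Dirichlet eigenvalues are therefore integer multiples of $(\pi/l)^2>2$. So $g=1$ is always admissible.

For odd $n$, consider the field whose only nonzero component is
$$u_1=\sin(n\pi x_1/l)\prod_{i>1}\sin(\pi x_i/l).$$
Its eigenvalue is $\delta=(\pi/l)^2(dn^2+d-1)$. After normalization, its integral has modulus at least $c/n$. Thus $\sigma(\delta)\ge c$, and Theorem 1 together with part (b) gives the two-sided bound. ∎

## 6. Proof of Theorem 3

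We expand about the midpoint of $[0,\kappa]$, as in the reference-medium method of Moulinec and Suquet [MS]. Put $B=1-2K/\kappa$. Then $\|B\|\le1$ and
$$k+K=\frac{\kappa}{2w}(1-wB).$$
By (4), $A=A(1/k)=A_0+E(k+K)^{-1}E^*$. Summing the geometric series gives
$$A-A^{(N)}=E(k+K)^{-1/2}(wB)^N(k+K)^{-1/2}E^*.$$
Put $\epsilon=w^N$. Since $A_0\ge0$, it follows that
$$(1-\epsilon)A\le A^{(N)}\le(1+\epsilon)A .$$
Min–max now gives the eigenvalue estimate.

Inversion reverses the order of positive definite operators. Hence $(1+A^{(N)})^{-1}$ lies between $(1+(1+\epsilon)A)^{-1}$ and $(1+(1-\epsilon)A)^{-1}$. Both differ from $(1+A)^{-1}$ by at most $\epsilon$ in norm, because
$$\Big|\frac1{1+(1\pm\epsilon)a}-\frac1{1+a}\Big|\le\frac{\epsilon a}{1+a}\le\epsilon\qquad(a\ge0).$$
This proves the second estimate. ∎

## 7. Proof of Theorem 4

**Lemma 8.** Let $b_j(z)$ be the $j$-th largest eigenvalue of $A(z)$. If $z>0$ and $\mu_jz\le c[\alpha]^2$, then
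$$\mu_je^{-Cz/[\alpha]^2}\le1/b_j(z)\le\mu_j .$$

*Proof.* For $0\le t\le z$ we have $A'(t)=E(1+tK)^{-2}E^*\ge0$. Hence $\lambda=1/b_j(t)\le\mu_j$. By Rellich's perturbation theorem [K, Chapter VII], $b_j$ is continuous and piecewise analytic on $[0,z]$. Except at finitely many points,
$$b_j'(t)=\|h\|^2_{\mathcal H},\qquad h=(1+tK)^{-1}E^*u,$$
for a corresponding unit eigenvector $u$.

The eigenvalue equation reads $(1-\lambda A_0)u=\lambda tEh$. By (5), it gives
$$(u,h1_\Omega)=\lambda t\|h1_\Omega\|^2,\qquad(u,\phi_i)=\frac{\lambda t\,\mu_ih_i}{\mu_i-\lambda}\quad\text{for $i$ far from }\lambda .$$
For $i$ near $\lambda$ we have $\sqrt\lambda\le\sqrt{\mu_i}+1\le C\sqrt{\mu_i}$. Using (3), (5) and (9), we find
$$\begin{aligned}\|h\|^2_{\mathcal H}\le\langle(1+tK)h,h\rangle=(u,Eh)&\le\Big(\sum_{\rm near}|h_i|^2\Big)^{1/2}+\lambda t\Big(\|h1_\Omega\|^2+\sum_{\rm far}\frac{\mu_i|h_i|^2}{|\mu_i-\lambda|}\Big)\\&\le\frac{C\|h\|_{\mathcal H}}{\sqrt\lambda\,[\alpha]}+\frac{C\lambda t}{[\alpha]^2}\|h\|_{\mathcal H}^2 .\end{aligned}$$
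The hypothesis lets us absorb the last term. Thus $b_j'\le C[\alpha]^{-2}b_j$. Integrating from $b_j(0)=1/\mu_j$ proves the lemma. ∎

**Upper edges.** Min–max gives $\xi_j(k,\alpha)\le\delta_j$ for every $\alpha$. Lemma 8 at $\alpha=(\pi,\dots,\pi)$ gives $\max_\alpha\xi_j\ge\delta_j(1-C/k)$.

**Lower edges.** Min–max also gives $\xi_j(k,0)\le\omega_j\le\delta_j$. For the opposite bound we use Neumann bracketing as in [HL], modified to exclude rotations of the matrix.

By Lemma 5, there is $c_1>0$ such that
$$\tilde a_\Omega(u):=c_1\int_\Omega|\nabla u|^2\le a_\Omega(u)$$
on every $H^1_\alpha$. Therefore $\xi_j(k,\alpha)\ge\tilde\xi_j(k)$, where $\tilde\xi_j(k)$ is the $j$-th eigenvalue of $a_D+k\tilde a_\Omega$ on all of $H^1(Y)$.

The kernel of $\tilde a_\Omega$ is exactly $V_0$. We have $H^1(Y)=V_0\oplus\tilde{\mathcal H}$, where $\tilde{\mathcal H}$ consists of the functions that are harmonic in $D$ and satisfy $\int_\Omega\rho h=0$. On this space, boundedness of harmonic extension and Poincaré's inequality give
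$$\|h\|^2_{H^1(Y)}\le C\|h\|_{H^1(\Omega)}^2\le C\tilde a_\Omega(h).$$
So (3)–(5) and (9) hold for this auxiliary problem with $[\alpha]=1$, and with the same limit eigenpairs as at $\alpha=0$. These are the only inputs to Lemma 8. It gives $\tilde\xi_j(k)\ge\omega_j(1-C/k)$ for $j>d$. For $j\le d$, both sides vanish.

**Optimality of the rate.** Let $\phi_1$ be the first Dirichlet eigenfunction. There is $v\in C_c^\infty(Y)$ with $a_D(v,\phi_1)\ne\delta_1(v,\phi_1)$. Otherwise the zero extension of $\phi_1$ would be an $L^2(\mathbb R^d)$ eigenfunction of the constant-coefficient operator $\mathcal L$, which the Fourier transform excludes.

Write $v=v_0+h$, with $v_0\in H^1_0(D)$ and $h$ harmonic in $D$. Then $(h,\phi_1)\ne0$, and $h\in\mathcal H_\alpha$ for every $\alpha\ne0$. Hence $\|E^*\phi_1\|_{\mathcal H}\ge c$ uniformly in $\alpha\ne0$. By (4),
$$1/\xi_1(k,\alpha)\ge(A(1/k)\phi_1,\phi_1)\ge1/\delta_1+c/(k+\kappa).$$
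Since also $\xi_1(k,0)=0$, we conclude that $\delta_1-\max_\alpha\xi_1(k,\alpha)\ge c/k$ for $k\ge1$. ∎
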